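\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[a4paper]{geometry}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[subsection]{Question}

\begin{document}

\title{The spectrum of an endomorphism of an admissible $p$-adic representation}
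\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We determine which sets occur as the set of eigenvalues of an equivariant endomorphism of an admissible Banach space representation of a $p$-adic Lie group. The representation need not be irreducible, and the coefficient field is any complete discretely valued field of residue characteristic $p$. Schur's lemma follows, in any characteristic and with an optimal bound. We also show that every infinite extension of the coefficient field, for instance $\cp/\qp$, makes some absolutely irreducible admissible representation reducible.
\end{abstract}

\section{Introduction}

Admissible Banach space representations and admissible locally analytic representations of $p$-adic Lie groups were introduced by Schneider and Teitelbaum \cite{ST1}, \cite{ST2}. Schur's lemma for them is due to Dospinescu and Schraen \cite{DS}, after work of Pa\v{s}k\={u}nas \cite{Pa} on $\mathrm{GL}_2(\qp)$. It says that over a finite extension $K$ of $\qp$, the endomorphisms of an irreducible admissible representation form a finite dimensional division algebra. This algebra equals $K$ exactly when the representation stays irreducible over all finite extensions of $K$. The proof in \cite{DS} passes to locally analytic vectors, gets algebraicity from the Quillen lemma of Ardakov and Wadsley \cite{AW}, and gets finiteness from theorems of Baire and Kaplansky. The strengthening conjectured in \cite{DS}, about the locally analytic vectors of an irreducible Banach space representation, was disproved by Fu \cite{Fu}. In this paper we strengthen the theorem itself, by removing irreducibility, enlarging the class of coefficient fields and bounding the dimension.

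Let $G$ be a $p$-adic Lie group and let $K$ be a complete discretely valued field of residue characteristic $p$. We allow $K$ to have characteristic $p$ and any residue field. A $K$-Banach space representation $\Pi$ of $G$ is \emph{admissible} if it is a closed $H$-subrepresentation of $C(H,K)^n$ for some $n$ and some compact open subgroup $H$. For $f\in\End_{K[G]}(\Pi)$, let $\Sp(f)$ be the set of $\lambda\in\Kb$ which are eigenvalues of $f$ on $\Pi\otimes_KK(\lambda)$. A \emph{perforated disc} is a nonempty set
$$\{\lambda\in\Kb\ :\ |\lambda-a_0|<|\rho_0|,\quad |\lambda-a_j|>|\rho_j|\ \text{ for }1\le j\le n\},$$
with $n\ge0$, $a_j\in\Kb$ and $\rho_j\in\Kb^\times$. Our main result is the following.

\begin{theorem}\label{main}
1) Let $\Pi$ be an admissible $K$-Banach space representation of $G$ and let $f\in\End_{K[G]}(\Pi)$. Then $\Sp(f)$ is the union of a finite set and finitely many perforated discs. It is finite if and only if $f$ is algebraic over $K$.

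2) Every $\mathrm{Aut}(\Kb/K)$-stable set of this form is some $\Sp(f)$, with $G=\zp^n$ for a suitable $n$.

3) Let $K$ be finite over $\qp$, let $\Pi$ be an admissible locally analytic representation and let $f\in\End_{K[G]}(\Pi)$. Then either every vector is killed by a nonzero polynomial in $f$, or $\Sp(f)$ contains an open disc.
\end{theorem}

For irreducible $\Pi$, a single eigenvalue forces $f$ to be algebraic, so the theorem contains the algebraicity statement of \cite{DS}. Fix an open uniform pro-$p$ subgroup $H$ of $G$, and let $e_H(\Pi)$ be the Hilbert--Samuel multiplicity of the dual of the reduction of an $H$-stable unit ball in $\Pi$ (see \ref{mult}).

\begin{theorem}\label{schur}
Let $\Pi$ be an irreducible admissible $K$-Banach space representation of $G$ and let $D=\End_{K[G]}(\Pi)$.

1) $D$ is a division algebra, and $\dim_KD$ is finite and divides $e_H(\Pi)$.

2) $\Pi$ is absolutely irreducible if and only if $D=K$.

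3) For some finite extension $K'/K$, the representation $\Pi\otimes_KK'$ is a finite successive extension of absolutely irreducible ones. It is their direct sum if the centre of $D$ is separable over $K$.
\end{theorem}

The bound is attained when $D$ is any finite dimensional division algebra over a finite extension $K$ of $\qp$, with $G=D^\times$ and $\Pi=D$.

In part 2), as in \cite{DS}, ``absolutely irreducible'' refers to finite extensions of $K$. For abstract simple modules, having only scalar endomorphisms implies simplicity over every extension field. One would therefore expect $\Pi$ to remain irreducible over $\cp$, say. This is false, and it fails for every infinite extension.

\begin{theorem}\label{ext}
Let $K$ be finite over $\qp$ and let $C$ be a complete valued extension of $K$ of infinite degree. The Heisenberg group of dimension $7$ over $\zp$ has an absolutely irreducible admissible $K$-Banach space representation $\Pi$ such that $\Pi\widehat\otimes_KC$ is reducible.
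\end{theorem}

The proofs for Banach space representations do not use locally analytic vectors. The main point is a gap in the spectral radii of endomorphisms of a pure Iwasawa module (Lemma \ref{gap}). It comes from Gabber's maximality principle \cite{Bj} and the saturation argument of G\'erard and Levelt \cite{GL}. The idea of using Gorenstein duality to produce stable lattices is that of \cite[\S8]{AW}. We then show that the spectral radius of a rational function of $f$ is the maximum of finitely many Gauss norms, in the manner of the description of Shilov boundaries in \cite{Be}. For commutative $G$, Theorem \ref{main} is close to the results of Lipshitz and Robinson on subanalytic subsets of the line \cite{LR}. The representation in Theorem \ref{ext} is built by approximation by conjugation, a method due to Anosov and Katok \cite{AK}.

We leave one natural case undecided. Our proof of Theorem \ref{main} needs the Iwasawa algebra to be noetherian, and so needs a discrete valuation. For duality over fields such as $\cp$, see \cite{Mi}.

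\begin{question}
Are the endomorphisms of an irreducible admissible $\cp$-Banach space representation scalar?
\end{question}

\subsection{Notations and conventions}
We write $\OO$, $\varpi$ and $k$ for the ring of integers, a uniformizer and the residue field of $K$. Irreducible means topologically irreducible, and endomorphisms of representations are continuous. Modules are finitely generated left modules. When we replace $K$ by a finite extension, we extend scalars everywhere and keep the same letters.

\section{Preliminaries}

\subsection{Duality}\label{dual}
Let $H$ be a compact $p$-adic Lie group. The dual of $C(H,K)$ is the noetherian Banach algebra $\Lambda=\OO[[H]][1/\varpi]$. Its modules are Banach spaces, in which all submodules are closed. The functor $\Pi\mapsto\Pi'$ is an anti-equivalence between admissible representations of $H$ and $\Lambda$-modules \cite[Theorem 3.5]{ST1}.

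That reference takes $K$ finite over $\qp$, but this is not needed. A $\Lambda$-linear map $\Lambda^a\to\Lambda^b$ is the transpose of an equivariant map $u:C(H,K)^b\to C(H,K)^a$. The Hahn--Banach and closed range theorems hold over $K$, so $u$ has closed image and $(\ker u)'$ is the cokernel of the given map. Every module, and every admissible representation, arises in this way, and maps of modules lift to presentations.

In particular, equivariant maps between admissible representations have closed image. Put $M=\Pi'$ and $E=\End_\Lambda(M)$, and write $f\in E$ also for the transpose of $f$. A surjective endomorphism of a noetherian module is bijective, so
$$\Sp(f)=\{\lambda\in\Kb\ :\ f-\lambda\text{ is not invertible in }E\otimes_K\Kb\}.$$
We take this as the definition of $\Sp(f)$ for endomorphisms of modules.

\subsection{Dimension and multiplicity}\label{mult}
Let $R$ be a $\varpi$-adically complete, $\varpi$-torsion free $\OO$-algebra of one of the following types:
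\begin{enumerate}
\item[(I)] $R=\OO[[H]]$, with $H$ uniform of dimension $d$;
\item[(II)] $R/\varpi R$ is a polynomial ring in $d$ variables over $k$.
\end{enumerate}
Type (II) serves only for Theorem \ref{main}, 3). Put $\Omega=R/\varpi R$ and $\Lambda=R[1/\varpi]$. In type (I), $\Omega$ is a complete local ring, and its graded ring for the maximal ideal $\mm$ is a polynomial ring in $d$ variables \cite[Theorem 7.24]{DDMS}.

The Hilbert function of an $\Omega$-module $N\ne0$ is $\dim_kN/\mm^nN$ in type (I). In type (II) it is $\dim_k\Omega_{\le n}N_0$, where $N_0$ is a finite dimensional generating subspace. It is eventually a polynomial in $n$, whose leading term $e(N)n^s/s!$ defines $\dim N=s$ and the multiplicity $e(N)$. Taking $s$-th differences shows:
\begin{equation}\label{div}
\text{if a division $k$-algebra $\Delta$ acts on $N$, then $\dim_k\Delta$ divides $e(N)$.}
\end{equation}
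Here $\Delta$ is finite dimensional and acts by $\Omega$-linear maps. Put $e_s(N)=e(N)$ if $\dim N=s$, and $e_s(N)=0$ if $\dim N<s$. The function $e_s$ is additive on modules of dimension $\le s$. By d\'evissage, $\dim$ and $e_s$ extend to $R$-modules killed by a power of $\varpi$.

A \emph{lattice} in a $\Lambda$-module $M$ is a finitely generated $R$-submodule $L$ spanning $M$. Put $\dim M=\dim L/\varpi L$ and $e(M)=e(L/\varpi L)$. These do not depend on $L$, as one sees by reducing to two lattices with $\varpi L\subset L_1\subset L$. They are unchanged by a finite extension of $K$, and $e_s$ is again additive. We set $e_H(\Pi)=e(\Pi')$. A module $M\neq0$ is \emph{pure} if all its nonzero submodules have the same dimension. Purity is preserved by finite extensions of $K$.

\begin{lemma}\label{divides}
If a finite dimensional division $K$-algebra $D$ acts on $M\ne0$ by $\Lambda$-linear maps, then $\dim_KD$ divides $e(M)$.
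\end{lemma}

\begin{proof}
Let $\OO_D$ be the valuation ring of $D$, with uniformizer $\pi$ and residue algebra $\Delta$, and write $\varpi\OO_D=\pi^a\OO_D$. As $\OO_D$ is finite free over $\OO$, we have $\dim_KD=a\dim_k\Delta$, and $\OO_D$ stabilizes a lattice $L$. Then $e(M)=a\,e(L/\pi L)$, and (\ref{div}) applies to $L/\pi L$.
\end{proof}

\subsection{Saturated lattices}
Let $j(N)=\min\{i:\Ext^i_R(N,R)\ne0\}$ be the grade of an $R$-module $N$. The ring $R$ is noetherian and Auslander regular. We use the following standard facts (\cite{Bj}, \cite[\S\S2, 4]{Le}; there is a summary in \cite[\S3]{DPS}).
\begin{enumerate}
\item[(a)] If $N$ is killed by a power of $\varpi$, then $j(N)=d+1-\dim N$.
\item[(b)] In a descending chain of submodules of $N$, almost all successive quotients have grade $>j(N)$.
\item[(c)] If all nonzero submodules of $N$ have grade $c$, then the canonical map from $N$ to $\Ext^c_R(\Ext^c_R(N,R),R)$ is injective.
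\end{enumerate}
The next lemma is a case of Gabber's maximality principle.

\begin{lemma}
Let $M$ be pure of dimension $s$ and let $L$ be a lattice in $M$. There is a largest lattice $\widehat L\supset L$ with $\dim\widehat L/L<s$.
\end{lemma}

\begin{proof}
Put $c=d-s$. If $N\subset M$ is a nonzero finitely generated $R$-submodule, then $j(N/\varpi N)=c+1$. Hence $\varpi$ is surjective on $\Ext^i_R(N,R)$ for $i<c$, and $j(N)\ge c$ by Nakayama's lemma. Applying (b) to the chain $\varpi^nN$ gives $j(N)=c$.

If $L_1\supset L$ and $\dim L_1/L<s$, then $j(L_1/L)\ge c+2$, so $\Ext^c_R(L_1,R)=\Ext^c_R(L,R)$. By (c), these lattices $L_1$ embed compatibly in the noetherian module $\Ext^c_R(\Ext^c_R(L,R),R)$. They form a directed family, so one of them is largest.
\end{proof}

We call $L$ \emph{saturated} if $\widehat L=L$. This means that all nonzero submodules of $L/\varpi L$ have dimension $s$. The lattice $\widehat L$ is saturated. If $g\in\End_\Lambda(M)$ and $gL\subset L_1$, then $g\widehat L\subset\widehat{L_1}$.

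\section{Proof of the main theorem}

\subsection{A gap in the spectral radius}
Let $M$ be pure of dimension $s$ and multiplicity $e$. A lattice defines an operator norm on the Banach algebra $E=\End_\Lambda(M)$. The spectral radius $|g|=\lim\|g^n\|^{1/n}$ does not depend on the lattice, and is unchanged by a finite extension of $K$.

\begin{lemma}\label{gap}
Let $g\in E$.

a) If $|g|<|\varpi|^{-1/e}$, then $g$ stabilizes a saturated lattice. In particular $|g|\le1$.

b) We have $|g|^{e!}\in|K|$.

c) If $g$ is injective, then $|g|\ne0$.
\end{lemma}

\begin{proof}
a) Let $L$ be a lattice and put $L_n=L+gL+\dots+g^nL$. If $\dim L_{n+1}/L_n<s$ for some $n$, then $g\widehat{L_n}\subset\widehat{L_{n+1}}=\widehat{L_n}$. Otherwise $e_s(L_n/L)\ge n$ for all $n$, so $L_n\subset\varpi^{-a}L$ forces $ae\ge n$. Then $\max_{i\le n}\|g^i\|\ge|\varpi|^{-n/e}$ for all $n$, and $|g|\ge|\varpi|^{-1/e}$.

b) Suppose that $|g|=|\varpi|^\alpha$. By a) applied to $\varpi^bg^a$, no number $a\alpha+b$ with integers $a\ge1$ and $b$ lies in $(-1/e,0)$. So $\alpha$ is rational with denominator at most $e$.

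c) We may assume that $gL\subset L$. By additivity $\dim M/gM<s$. Hence $e_s(L/(gL+\varpi^aL))\le\delta$ for all $a$, where $\delta$ is $e_s$ of the $\varpi$-power torsion of $L/gL$. The module $L/(g^nL+\varpi^aL)$ is an extension of $n$ quotients of $L/(gL+\varpi^aL)$. So $g^nL\subset\varpi^aL$ implies $ae\le n\delta$, and $|g|\ge|\varpi|^{\delta/e}$.
\end{proof}

By a), finitely many commuting elements of spectral radius $\le1$ stabilize a common saturated lattice $L$. If $g$ stabilizes $L$, then $|g|<1$ if and only if $g$ is nilpotent on $L/\varpi L$.

\subsection{Rational functions of an endomorphism}\label{rat}
Keep $M$ pure, and let $f\in E$ be such that $P(f)$ is injective for all nonzero $P\in K[T]$. This condition is preserved by finite extensions of $K$. Let $B\subset\Kb(T)$ be the ring of rational functions without poles in $\Sp(f)$. It embeds in $E\otimes_K\Kb$ by $T\mapsto f$. By Lemma \ref{gap}, the spectral radius is a power-multiplicative ultrametric norm on $B$, with values in $|\Kb|$.

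For a closed disc $\{|\lambda-a|\le|\rho|\}$ with $\rho\in\Kb^\times$, the \emph{Gauss norm} is the absolute value on $\Kb(T)$ with $|T-a'|=\max(|a'-a|,|\rho|)$ for all $a'\in\Kb$.

\begin{proposition}\label{shilov}
There are closed discs $D_i=\{|\lambda-a_i|\le|\rho_i|\}$, for $1\le i\le m$ and some $m\le e$, whose Gauss norms satisfy $|b|=\max_i|b|_i$ for all $b\in B$. There are also $c_i\in B$ with $|c_i|_i=1$ and $|c_i|_j<1$ for $j\ne i$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} The ring $\widetilde B=\{|b|\le1\}/\{|b|<1\}$ is reduced. Let $\tilde c_1,\dots,\tilde c_m$ be nonzero elements with $\tilde c_i\tilde c_j=0$ for $i\ne j$. After enlarging $K$, their lifts $c_i$ stabilize a saturated lattice $L$. For large $n$, the module $N_i=c_i^n(L/\varpi L)$ is nonzero, $c_i$ is injective on it, and $c_j^n$ kills it for $j\ne i$. So the sum of the $N_i$ is direct. Each has dimension $s$, whence $m\le e$.

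Choose such a family with $m$ maximal, and let $\pp_i$ be the annihilator of $\tilde c_i$. Then $\pp_i$ is prime: if $xy\in\pp_i$ with $x,y\notin\pp_i$, we could replace $\tilde c_i$ by the two elements $x\tilde c_i$ and $y\tilde c_i$. Maximality also gives $\bigcap\pp_i=0$.

Define the submultiplicative seminorm $|b|_i=\lim_n|bc_i^n|$. For $|b|\le1$, we have $|b|_i=1$ if and only if $\tilde b\notin\pp_i$. This gives $|b|=\max_i|b|_i$ and the stated property of the $c_i$. If $|b|_i\ne0$, the nonincreasing sequence $|bc_i^n|$ is eventually constant by Lemma \ref{gap}, b). So a scalar multiple of some $bc_i^n$ has norm $1$ and reduction outside $\pp_i$. As $\pp_i$ is prime, $|\cdot|_i$ is multiplicative.

\textbf{Step 2.} If $a\mapsto|T-a|_i$ attains a positive minimum on $\Kb$, then $|\cdot|_i$ is a Gauss norm. Suppose that it does not. For every $a$ with $|T-a|_i>0$ there is then $a'$ with $|T-a'|_i<|T-a|_i$. Factoring into linear terms, we see that every $b\in B$ with $|b|_i=1$ satisfies $|b-\gamma|_i<1$ for some $\gamma\in\Kb$.

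Apply this to $c_i$. The element $c=c_i/\gamma$ satisfies $|c^2-c|<1$. After enlarging $K$, the closure of $K[c]$ in $E$ therefore contains an idempotent $\epsilon\ne0$ with $|c-\epsilon|<1$. The spectral radius of $b$ on $\epsilon M$ is $\lim|bc^n|=|b|_i$.

Replace $M$ by $\epsilon M$. By Lemma \ref{gap}, the spectral radius is now a discrete absolute value on $K[f]$, and its residue ring is algebraic over $k$. Let $b_1,\dots,b_r\in K[f]$ have absolute value $\le1$, and let $L$ be a saturated lattice that they stabilize. The ideal $\pp$ of elements of absolute value $<1$ in $\OO[b_1,\dots,b_r]$ is finitely generated, so it acts nilpotently on $L/\varpi L$. The submodule of $L/\varpi L$ killed by $\pp$ is thus nonzero, of dimension $s$. By (\ref{div}), the field $\OO[b_1,\dots,b_r]/\pp$ has degree at most $e$ over $k$.

So $K(f)$ is a discretely valued extension of $K$ with finite residue degree. Since $K$ is complete, $K(f)$ is finite over $K$. This contradicts the assumption on $f$.
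\end{proof}

\subsection{The shape of the spectrum}
Keep the assumptions of \ref{rat}. The \emph{residue discs} of $D_i$ are the open discs of radius $|\rho_i|$ that it contains. Write $\lambda\sim\mu$ if, for each $i$, the two points lie both outside $D_i$ or in the same residue disc of $D_i$. We call the equivalence classes \emph{cells}. Each cell contains an open disc.

\begin{proposition}\label{cells}
The set $\Sp(f)$ is a nonempty union of cells. In type (I), it is a finite union of perforated discs.
\end{proposition}

\begin{proof}
\textbf{Step 1: $\Sp(f)$ is a union of cells.} Let $\mu\notin\Sp(f)$, and let $\lambda\sim\mu$ with $\lambda\ne\mu$. Put
$$z=\frac1{T-\mu}-\frac1{\lambda-\mu}\in B.$$
For each $i$ there is $\alpha_i\in\Kb^\times$ with $|1-z/\alpha_i|_i<1$. Indeed, take $\alpha_i=z(a_i)$ if $\lambda,\mu\notin D_i$, and $\alpha_i=1/(\mu-\lambda)$ otherwise. Number the discs so that $|\alpha_1|\le\dots\le|\alpha_m|$. Then $|1-z/\alpha_j|_i\le1$ for $j\ge i$. If $n_1,\dots,n_m\ge1$ increase fast enough, the element $b=\prod_j(1-z/\alpha_j)^{n_j}$ satisfies $|b|_i<1$ for all $i$. So $1-b$ is invertible in $E\otimes\Kb$. It is divisible by $T-\lambda$ in $B$, hence $\lambda\notin\Sp(f)$.

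\textbf{Step 2: $\Sp(f)$ is not empty.} Otherwise $B=\Kb(T)$. Put $t_i=(T-a_i)/\rho_i$. By weak approximation there is $x\in B$ with $|x-t_i|_i<1$ for all $i$. Then $|x-\gamma|_i=1$ for all $i$ and all $\gamma\in\Kb$ with $|\gamma|\le1$.

After enlarging $K$, the element $x$ stabilizes a saturated lattice $L$. It acts on $(L/\varpi L)/\mm(L/\varpi L)$, which is finite dimensional and nonzero for a suitable maximal ideal $\mm$ of $\Omega$. Enlarging $K$ again, we find $\gamma\in\OO$ such that $y=x-\gamma$ satisfies $yL\ne L$. But $y^{-1}\in B$ and $|y^{-1}|=1$. By Lemma \ref{gap}, a), there is $a$ with $\varpi^aL\subset y^nL$ for all $n$. Thus $n\,e_s(L/yL)\le ae$ for all $n$, and $\dim L/yL<s$. As $yL\simeq L$ is saturated, $yL=L$, a contradiction.

\textbf{Step 3: finiteness in type (I).} Fix $i$. The residue field of $|\cdot|_i$ is $\overline k(\tilde t_i)$. For large $n$, both $c_i$ and $t_ic_i^n$ have spectral radius $1$, and one of them, say $x$, has nonconstant residue $\tilde x\in\overline k(\tilde t_i)$. After enlarging $K$, let $L$ be a lattice stable by $x$. Let $S\subset\overline k$ be the finite set of eigenvalues of $x$ on $(L/\varpi L)/\mm(L/\varpi L)$. Since $R$ is local, Nakayama's lemma shows that $x-\gamma$ is invertible whenever $|\gamma|\le1$ and $\tilde\gamma\notin S$.

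Let $\lambda\in\Sp(f)\cap D_i$. The element $x-x(\lambda)$ is divisible by $T-\lambda$ in $B$, so it is not invertible. If the residue disc of $\lambda$ contains no zero or pole of $x$, then $x(\lambda)$ has residue $\tilde x(\widetilde{t_i(\lambda)})$, which must lie in $S$. Hence $\Sp(f)$ meets only finitely many residue discs of each $D_i$, and so only finitely many cells. As $\Sp(f)$ is bounded, none of these is the complement of $\bigcup D_i$. Every other cell is a perforated disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be an endomorphism of any $\Lambda$-module $M$. The filtration of $M$ by its largest submodules of dimension $\le j$ is stable by $f$, and its nonzero quotients are pure. In a pure module, the $K[f]$-torsion is the kernel of a single $P(f)$, and the quotient by it embeds in the module through $P(f)$. So $M$ has a finite $f$-stable filtration, each of whose quotients either is killed by a nonzero polynomial in $f$ or satisfies the assumptions of \ref{rat}.

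Since surjective endomorphisms are bijective, $f-\lambda$ is bijective on $M$ if and only if it is bijective on all these quotients. Thus $\Sp(f)$ is the union of their spectra. If $f$ is not algebraic, a quotient of the second kind occurs. By Proposition \ref{cells}, this proves 1). It also shows, in both types, that the spectrum of a non-algebraic endomorphism contains an open disc.

For 2), take a perforated disc with parameters $a_j,\rho_j$ in a finite extension $K'$ of $K$. Put $f=a_0+\rho_0x_0$ and
$$M=\OO_{K'}[[x_0,\dots,x_n]][1/\varpi]\big/\big(x_j(f-a_j)-\rho_j\ :\ 1\le j\le n\big).$$
This is a module over the Iwasawa algebra of $\zp^{n+1}$. Over $K'$, the spectrum of $f$ is the given perforated disc. Over $K$, it is the union of its conjugates. Direct sums of such modules and of finite dimensional ones give every set in the statement.

For 3), write $\Pi'=\varprojlim M_r$ as in \cite{ST2}, with $M_r$ a module over the noetherian Banach algebra $D_r(H,K)$. Then $f$ acts on each $M_r$, and $\Pi$ is the union of the duals $M_r'$. If $f$ is algebraic on every $M_r$, we are in the first case. Otherwise fix $r$ where it is not. After a finite extension of $K$, the unit ball of $D_r(H,K)$ is of type (II) (\cite[proof of Lemma 4.8]{ST2}; see \cite[\S3.1]{DS}). So the spectrum of $f$ on $M_r$ contains an open disc. For $\lambda$ in this spectrum, $f-\lambda$ has closed proper image in $M_r\otimes K(\lambda)$. This gives an eigenvector in $\Pi\otimes K(\lambda)$.
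\end{proof}

\subsection{Schur's lemma}

\begin{proof}[Proof of Theorem \ref{schur}]
By \ref{dual}, $D$ is a division algebra. Any $f\in D$ has an eigenvalue by Theorem \ref{main}. If $P$ is the minimal polynomial of this eigenvalue, then $P(f)$ is not injective, so $P(f)=0$. By Lemma \ref{divides}, every subfield of $D$ containing $K$ therefore has degree at most $e_H(\Pi)$. A division ring with a maximal subfield of finite degree over its centre is finite dimensional over its centre \cite[(15.8)]{Lam}. So $\dim_KD$ is finite, and Lemma \ref{divides} gives 1).

Let $K'/K$ be finite. As a $K[G]$-representation, $\Pi\otimes K'$ is a finite sum of copies of $\Pi$. Its closed $K[G]$-subrepresentations thus correspond to the right $D$-subspaces of $\Hom_{K[G]}(\Pi,\Pi\otimes K')=D\otimes K'$. Those stable by $K'$ correspond to the right ideals. Now $D\otimes K'$ is a division algebra for all $K'$ if and only if $D=K$, which gives 2). For 3), choose $K'$ such that all simple $D\otimes K'$-modules are absolutely simple, and take a composition series of $D\otimes K'$. This algebra is semisimple if the centre of $D$ is separable.
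\end{proof}

We also obtain a Nullstellensatz for commutative algebras of endomorphisms, such as Hecke algebras, with no finiteness assumption on the algebra.

\begin{corollary}\label{null}
Let $\Pi\ne0$ be an admissible Banach space representation and let $\mathbb T$ be a commutative subalgebra of $\End_{K[G]}(\Pi)$. Then $\mathbb T$ has a common eigenvector over a finite extension of $K$. An element of $\mathbb T$ which kills all such eigenvectors is nilpotent.
\end{corollary}

\begin{proof}
Since $\Pi'$ is noetherian, $\Pi$ has a minimal nonzero closed subspace stable by $H$ and $\mathbb T$. Each element of $\mathbb T$ is zero or bijective on it, hence algebraic on it as above. So $\mathbb T$ acts on it through a field, which is finite over $K$ by Lemma \ref{divides}. This gives a common eigenvector. Applying this to the eigenspaces of an element $a$ as in the statement shows that $\Sp(a)\subset\{0\}$. By Theorem \ref{main}, $a$ is algebraic, hence nilpotent.
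\end{proof}

\section{Infinite extensions of the coefficient field}

In this section $K$ is finite over $\qp$, and we prove Theorem \ref{ext}.

\subsection{A family of modules}\label{family}
Let $G$ be the Heisenberg group over $\zp$ with topological generators $X_i,Y_i$ ($0\le i\le2$) and $Z$. We have $Y_iX_iY_i^{-1}=ZX_i$, and all other pairs of generators commute. Let $G_1$ be generated by $X_1,X_2,Y_1,Y_2,Z$, and let $G_2=G_1\times X_0^{\zp}$. Put $q=1+p^2$ and
$$A=\OO[[G_1]][1/p]/(Z-q),\qquad\cA=\OO[[G_2]][1/p]/(Z-q).$$
Write $x_i=X_i-1$ and $y_i=Y_i-1$. The elements of $A$ are the series $\sum_{\beta\in\mathbb N^2}y^\beta g_\beta(x_1,x_2)$ with bounded coefficients. Those of $\cA$ are the power series in the central variable $x_0$ with bounded coefficients in $A$. Both algebras carry the supremum norm $\|\cdot\|$ of the coefficients. Let $\tau$ be the $A$-linear automorphism of $\cA$ with $\tau(X_0)=qX_0$.

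Let $\Phi\in M_2(\cA)$ satisfy $\|\Phi-1\|\le|p|$. On the module $M=\cA^2$ of row vectors, let $Y_0$ act by
$$Y_0v=\tau(v)\Phi .$$
This operator is congruent to $1$ modulo $p$, so the formula defines a continuous action of $G$. Thus $M$ is the dual of an admissible representation $\Pi$ of $G$.

For $|p|\le r<1$, let $\cA_r$ be the Banach algebra of series $\sum g_jx_0^j$ with $g_j\in A$ and $\|g_j\|r^j\to0$, with norm $\|\cdot\|_r=\max\|g_j\|r^j$. It contains $\cA$, and $\tau$ acts on it isometrically.

We build $\Phi$ from a sequence of triples $(\nu_n,a_n,\epsilon_n)$, $n\ge1$. Here $\nu_n$ is one of the matrix units $e_{12},e_{21}$, the element $a_n\in A$ has norm $\le1$, and $\epsilon_n>0$. Given integers $l_n,m_n\ge1$, put
$$\phi_n=X_0^{p^{m_n}}-1,\qquad u_n=1+p^{-l_n}\phi_n\nu_na_n,\qquad U_n=u_n\cdots u_1,\qquad\kappa_n=|p|^{-(l_1+\dots+l_n)} .$$
As $\nu_n^2=0$, we have $u_n^{-1}=1-p^{-l_n}\phi_n\nu_na_n$, and so $\|U_n^{\pm1}\|\le\kappa_n$. Start with $U_0=1$, $\kappa_0=1$ and $r_0=|p|$. Choose $l_n$, then $m_n$, then a radius $r_n$, so that
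\begin{enumerate}
\item[(i)] $2|p|^{l_n}\kappa_{n-1}\le\epsilon_n$;
\item[(ii)] $\kappa_n^2|p|^{m_n}\le|p|^n$ and $\kappa_n\|\phi_n\|_{r_{n-1}}\le|p|$;
\item[(iii)] $\max(r_{n-1},1-1/n)<r_n<1$ and $\|\phi_n\|_{r_n}\ge1/2$.
\end{enumerate}
This is possible, since $\|X_0^{p^m}-1\|_r$ tends to $0$ as $m\to\infty$ and to $1$ as $r\to1$. The choices at step $n$ depend only on the first $n$ triples.

Put $\Phi_n=\tau(U_n)^{-1}U_n$. We have
$$\tau(u_n)^{-1}u_n-1=p^{-l_n}(1-q^{p^{m_n}})X_0^{p^{m_n}}\nu_na_n,$$
so $\|\Phi_n-\Phi_{n-1}\|\le|p|^n$ by (ii). We take $\Phi=\lim\Phi_n$.

Also by (ii), $\|u_n^{\pm1}-1\|_{r_{n-1}}\le|p|\kappa_{n-1}^{-1}$. Hence $U_n$ converges in every $\mathrm{GL}_2(\cA_r)$ to a matrix $U$, with $U(0)=1$ and $\Phi=\tau(U)^{-1}U$. For $v\in M$ and $n\ge1$ we get
\begin{equation}\label{gauge}
(Y_0v)U^{-1}=\tau(vU^{-1}),\qquad\|U_nU^{-1}-1\|_{r_n}\le\kappa_n^{-1}.
\end{equation}

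\begin{lemma}\label{finite}
Suppose that $\Pi$ is not absolutely irreducible. After a finite extension of $K$, there is an $A$-submodule $0\ne J\subsetneq A^2$ such that $\dist(v\nu_na_n,J)=O(\epsilon_n)$ for each $v\in J$.
\end{lemma}

\begin{proof}
After enlarging $K$, let $0\ne N\subsetneq M$ be a submodule. For $\lambda\in K$ with $|\lambda|<1$, evaluate at $x_0=\lambda$ and put
$$J_\lambda=\{v(\lambda)U(\lambda)^{-1}:v\in N\}.$$
This is an $A$-submodule of $A^2$, so it is closed. Let $v\in N$. By (\ref{gauge}), the analytic function $vU^{-1}$ takes values in $J_\lambda$ at the points $q^j(1+\lambda)-1$, $j\ge0$. These are infinitely many points of a closed subdisc, so all coefficients of $vU^{-1}$ lie in $J_\lambda$. Hence $J=J_\lambda$ is independent of $\lambda$, and nonzero.

The element $x_0$ is an endomorphism of the $\cA$-module $M/N$. By Theorem \ref{main} for $G_2$, after enlarging $K$ there is $\lambda\in K$ with $N+(x_0-\lambda)M\ne M$. Necessarily $|\lambda|<1$, and then $J=J_\lambda\ne A^2$.

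Let $v\in N$ and put $w=vU_{n-1}^{-1}$. Then $w(0)=v(0)$, and
$$p^{-l_n}\phi_n\,w\nu_na_n=w-vU_n^{-1}(1-U_nU^{-1})-vU^{-1}.$$
Regard both sides as series with coefficients in the Banach space $A^2/J$. The last term vanishes. By (\ref{gauge}), the right side has $\|\cdot\|_{r_n}\le\kappa_{n-1}\|v\|$. Multiplying such a series by the scalar polynomial $\phi_n$ multiplies its norm by $\|\phi_n\|_{r_n}\ge1/2$. By (i), the series $w\nu_na_n$ therefore has norm at most $\epsilon_n\|v\|$ modulo $J$. Its constant term gives $\dist(v(0)\nu_na_n,J)\le\epsilon_n\|v\|$. Finally, every element of $J=J_0$ is of the form $v(0)$.
\end{proof}

\subsection{A subrepresentation over $C$}
Put $\Pi_C=\Pi\widehat\otimes_KC$. Right multiplication by $b\in M_2(\cA)$ on $M$ is the transpose of an operator on $\Pi$, again denoted $b$. This gives a left action of $M_2(\cA)$ on $\Pi_C$, with operator norms at most $\|b\|$, which commutes with $G_2$. Let $\theta$ be the isometry of $\Pi$ with transpose $\tau$. Then $Y_0^{-1}\in G$ acts on $\Pi_C$ by $\theta\Phi$, and $\theta\Phi_n=U_n^{-1}\theta U_n$.

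Let $t_1,t_2\in C$ with $|t_i|<1$. For the action of $M_2(\cA)$, put
$$V=\ker(x_1-t_1)\cap\ker(x_2-t_2)\subset\Pi_C.$$
This space is nonzero. It contains the functional sending a row vector with first entry $\sum y^\beta g_\beta(x_0,x_1,x_2)$ to $g_0(0,t_1,t_2)$. It is stable by $G_2$ and $\theta$, and by the elements $\phi_n,\nu_n$ of $M_2(\cA)$.

\begin{lemma}\label{infinite}
Suppose that for each $n$ there is $\alpha_n\in\OO_C$ such that $a_n-\alpha_n:V\to\Pi_C$ has norm at most $|p|^n\kappa_n^{-2}$. Then $\Pi_C$ is reducible.
\end{lemma}

\begin{proof}
The operators $\tilde u_n=1+p^{-l_n}\phi_n\nu_n\alpha_n$ are automorphisms of $V$. Consider the $G_2$-equivariant maps $\iota_n=U_n^{-1}\tilde u_n\cdots\tilde u_1:V\to\Pi_C$, with $\iota_0$ the inclusion. Since
$$u_n^{-1}\tilde u_n-1=p^{-l_n}\phi_n\nu_n(\alpha_n-a_n),$$
we have $\|\iota_n-\iota_{n-1}\|\le|p|^n$. So the $\iota_n$ are isometric, and converge to an isometric $G_2$-equivariant map $\iota$ with $\|\iota-\iota_0\|\le|p|$.

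The space $\iota_n(V)=U_n^{-1}V$ is stable by the isometry $\theta\Phi_n$. For $\pi\in V$, write $\theta\Phi_n\iota_n\pi=\iota_n\pi_n$ with $\pi_n\in V$. Then $\|\pi_n\|=\|\pi\|$, so $\theta\Phi\iota\pi=\lim\iota\pi_n$. Thus the closed subspace $\iota(V)\neq0$ is stable by $Y_0^{-1}$, and hence by $G$. It is proper, because $x_1-t_1$ has norm at most $|p|$ on $\iota(V)$ and norm $1$ on $\Pi_C$.
\end{proof}

\subsection{End of the proof of Theorem \ref{ext}}
We choose the triples so that Lemma \ref{infinite} applies, while the conclusion of Lemma \ref{finite} is impossible. The point $(t_1,t_2)$ will lie extremely close to a sequence of curves which avoid each algebraic point infinitely often.

\textbf{Step 1: the construction.} The field $\Kb$ has countable dimension over $K$, and the Banach space $C$ does not. So there is $t_1\in C$ transcendental over $K$, with $|t_1|<1$. Fix a countable dense subset of $\OO[T]$. Let $(Q_h,c_h)_{h\ge1}$ list, each infinitely often, all pairs with $Q$ in this subset, $c$ a power of $p$, and $|c|<|Q(t_1)|$. If $\lambda\in\Kb$ and $|\lambda|\le1$, then
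\begin{equation}\label{often}
|Q_h(\lambda)|<|c_h|\quad\text{for infinitely many }h.
\end{equation}
To see this, approximate the minimal polynomial of $\lambda$, which does not vanish at $t_1$.

We define inductively polynomials $P_h\in\OO[T_1,T_2]$ such that $P_h(t_1,T_2)$ has degree one, with root $\sigma_h\in C$, together with numbers $\delta_h>0$. Start with $P_0=T_2$ and $\delta_0=|p|$. In round $h\ge1$, put
$$P_h=Q_h(T_1)^{b_h}P_{h-1}+c_h^{b_h}(pT_2-1).$$
Since $|c_h|<|Q_h(t_1)|$, we can take $b_h\ge1$ so large that $P_h(t_1,T_2)$ has degree one and $|\sigma_h-\sigma_{h-1}|\le\delta_{h-1}$. Next, append to the sequence of triples all $(\nu,a,\epsilon)$ with
$$\nu\in\{e_{12},e_{21}\},\quad a\in\{1,x_1,x_2\}\cup\{Y_1^iY_2^jP_h(x_1,x_2):0\le i,j\le h\},\quad\epsilon=|p|^h|c_h|^{b_h}.$$
Make the corresponding choices of \ref{family}. Finally put $\delta_h=|p|^n\kappa_n^{-2}$, where $n$ is the last index used in this round. This defines $\Phi$ and $\Pi$.

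\textbf{Step 2: $\Pi_C$ is reducible.} The $\delta_h$ decrease to $0$, so $\sigma_h$ converges to some $t_2\in C$ with $|t_2|<1$. Moreover $|P_h(t_1,t_2)|\le|t_2-\sigma_h|\le\delta_h$. On $V$, the elements $1,x_1,x_2$ act by the scalars $1,t_1,t_2$, and $Y_1^iY_2^jP_h(x_1,x_2)$ has norm at most $\delta_h$. So Lemma \ref{infinite} applies, with $\alpha_n\in\{1,t_1,t_2,0\}$.

\textbf{Step 3: $\Pi$ is absolutely irreducible.} Suppose not, and let $J$ be given by Lemma \ref{finite}. The elements $\nu$, $\nu x_1$ and $\nu x_2$ occur in every round, and $\epsilon_n\to0$. As $J$ is closed, it is stable under right multiplication by them. Hence $J=I\oplus I$, for a left ideal $0\ne I\subsetneq A$ with $Ix_1+Ix_2\subset I$.

Apply Corollary \ref{null} to right multiplication by $x_1$ and $x_2$ on $A/I$. After enlarging $K$, we find $\lambda=(\lambda_1,\lambda_2)\in K^2$ with $I+I_\lambda\ne A$, where $I_\lambda=A(x_1-\lambda_1)+A(x_2-\lambda_2)$. Necessarily $|\lambda_i|<1$.

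The module $A/I_\lambda$ is the ring $\OO[[y_1,y_2]][1/p]$, and its submodules are ideals stable by the substitutions $Y_i\mapsto q^{-1}Y_i$. A proper such ideal has a zero in the open bidisc over $\Kb$. It then vanishes on a product of two infinite subsets of a closed subdisc, so it is zero. Thus $A/I_\lambda$ is simple, and $I\subset I_\lambda$.

Take $0\ne g=\sum y^\beta g_\beta(x_1,x_2)\in I$. Modulo $I_\lambda$,
$$gY_1^iY_2^j\equiv Y_1^iY_2^j\sum_\beta y^\beta g_\beta\big(q^{-i}(1+\lambda_1)-1,\ q^{-j}(1+\lambda_2)-1\big).$$
By the same identity principle, this is nonzero for some $i,j\ge0$. Apply Lemma \ref{finite} to $v=(g,0)$, with $\nu=e_{12}$ and $a=Y_1^iY_2^jP_h(x_1,x_2)$. For $h\ge\max(i,j,1)$ we get
$$|P_h(\lambda)|\cdot\dist(gY_1^iY_2^j,I_\lambda)\le\dist\big(gY_1^iY_2^jP_h(x_1,x_2),I\big)=O\big(|p|^h|c_h|^{b_h}\big).$$
On the other hand, $|P_h(\lambda)|=|c_h|^{b_h}$ whenever $|Q_h(\lambda_1)|<|c_h|$, by the definition of $P_h$. By (\ref{often}) this happens for infinitely many $h$, a contradiction. \qed

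\end{document}
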